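\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{Rainbow Hamilton cycles in random graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\pr}[1]{\mathbb{P}\left[ #1 \right]}
\newcommand{\bfrac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\Gnpk}{G_{n,p,\kappa}}

\begin{document}
\maketitle

\begin{abstract}
  The random graph $G_{n,p}$ becomes Hamiltonian at
  $p \sim \frac{\log n}{n}$.  Frieze and Loh showed that, at
  asymptotically the same density, a random coloring of the edges with
  $(1+o(1))n$ colors almost always admits a Hamilton cycle with no
  repeated color.  They also showed that, for even $n$, exactly $n$
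  colors suffice at a constant multiple of this density.

  We derive both statements from one comparison inequality and one
  counting argument, each proved here in a few lines.  The only result
  we quote is the classical threshold for Hamiltonicity without
  colors.  The proof also improves the error terms from
  $O((\log\log n)^{-1/2})$ to $O((\log n)^{-1/3})$.
\end{abstract}

\section{Introduction}

Few properties of random graphs have been studied as closely as
Hamiltonicity.  Its threshold is given by the following theorem of
Koml\'os and Szemer\'edi.\footnote{We write \whp\ (\emph{with high
probability}) to mean with probability tending to 1 as $n\to\infty$.}

\begin{theorem*}
  (See \cite{KS}.)  If $np - \log n - \log\log n \to \infty$, then
  $G_{n,p}$ contains a Hamilton cycle \whp.
\end{theorem*}

When the edges are colored, one can ask for a Hamilton cycle that is
\emph{rainbow}, meaning that no color occurs on it twice.  For random
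colorings the standard model is $\Gnpk$, in which the edges of
$G_{n,p}$ receive independent uniform colors from $[\kappa]$.  Cooper
and Frieze \cite{CF} found a rainbow Hamilton cycle \whp\ when $p$ and
$\kappa$ are large constant multiples of $\frac{\log n}{n}$ and $n$.
Frieze and Loh \cite{FL} then reduced both constants to $1+o(1)$.  Our
purpose is to give a short proof of their theorem, in the following
slightly stronger form.

\begin{theorem}\label{th1}\
\begin{description}
\item[(a)] If $p \geq \frac{750\log n}{n}$, then $G_{n,p,n}$ contains
  a rainbow Hamilton cycle \whp.
\item[(b)] If $p = \frac{(1+\epsilon)\log n}{n}$ and
  $\kappa = (1+\theta)n$, where
  $\epsilon,\theta \geq \frac{10}{\sqrt[3]{\log n}}$, then $\Gnpk$
  contains a rainbow Hamilton cycle \whp.
\end{description}
\end{theorem}

\noindent In \cite{FL}, part (a) has an unspecified constant and
requires $n$ to be even, and part (b) requires
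$\epsilon,\theta > \frac{100}{\sqrt{\log\log n}}$.  Part (b) is tight
to first order, since the graph must have no isolated vertices and the
cycle needs $n$ colors.

Both parts have been revisited.  Part (a) was obtained in \cite{FL}
from a theorem on loose Hamilton cycles in hypergraphs.  Bal and Frieze
\cite{BF} gave another proof, and Ferber \cite{Fer} removed the parity
condition.  It also follows from the rainbow versions, due to Bell,
Frieze and Marbach \cite{BFM} and to Han and Yuan \cite{HY}, of the
threshold theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP}.
Our proof of (a) follows the route of \cite{HY}, but proves the case of
\cite{FKNP} that it needs.  We claim no new idea for this part.

These general theorems lose a constant factor in $p$, so they do not
give part (b).  The simplest earlier proof of a result like (b) that we
know is by Ferber and Krivelevich \cite{FK}, who reach the sharper
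density $p = \frac{\log n + \log\log n + \omega(1)}{n}$ for fixed
$\theta>0$.  They treat the vertices of low degree separately, reserve
vertices and colors with the Local Lemma, and find a long rainbow path.
They then attach the leftover vertices using the Aharoni--Haxell
theorem, and close the cycle with a rainbow expander and boosters.  Our
proof needs none of these steps.

We start instead from a separate observation in \cite{FK}, based on
McDiarmid's coupling \cite{McD}: a structure with $h$ edges can be made
rainbow by multiplying the edge probability by
$\frac{\kappa}{\kappa-h+1}$.  For a whole Hamilton cycle this factor is
about $1/\theta$, which is far too much.  The new idea is to pay it
only on a very sparse random graph $R$.  A counting argument reroutes
an uncolored Hamilton cycle so that all but $o(n)$ of its edges lie in
$R$.  The rest of the graph then has to supply only $o(n)$ edges, and
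for these the factor is $1+o(1)$.

Section \ref{sec:lists} states the tools and deduces part (a).  Section
\ref{sec:overview} reduces part (b) to three short steps.  All the
lemmas are proved in Section \ref{sec:lemmas}, and Section
\ref{sec:conclusion} contains some final remarks.  Throughout, $n$ is
large, logarithms are natural unless a base is shown, and graphs on
$[n]$ are identified with their edge sets.  For a finite set $X$, we
write $X_r$ for the random subset that contains each element
independently with probability $r$.

\section{Color lists and spread sets}
\label{sec:lists}

A \emph{list system} $L$ assigns to each edge $e$ of $K_n$ a set
$L(e) \subseteq [\kappa]$, possibly empty.  A graph is
\emph{$L$-rainbow} if its edges can be given distinct colors, each
taken from the list of its edge.  In a \emph{random} list system, the
lists of different edges are always assumed independent.  We view
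$\Gnpk$ as a random list system in which non-edges have empty lists and
edges have lists of size one.  Each of its lists meets a given set
$S \subseteq [\kappa]$ with probability exactly $p|S|/\kappa$.

Our first tool is a form of McDiarmid's coupling \cite{McD}.  Special
cases, with the same proof, appear in \cite{FK, HY}.  Edges that carry
every color at once are used in this way in \cite{KLS, AHPT}.

\begin{lemma}\label{lem:compare}
  Let $\cF$ be a family of graphs on $[n]$, each with at most $h$
  edges.  Let $L$ and $L'$ be random list systems such that
  \[
    \pr{L(e) \cap S \neq \emptyset} \geq \pr{L'(e) \cap S \neq \emptyset}
  \]
  for every edge $e$ and every $S \subseteq [\kappa]$ with
  $|S| > \kappa - h$.  Then
  \[
    \pr{\text{some $F \in \cF$ is $L$-rainbow}}
    \geq \pr{\text{some $F \in \cF$ is $L'$-rainbow}}.
  \]
\end{lemma}

A random subset $A$ of a finite set $X$ is \emph{$q$-spread} if
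$\pr{T \subseteq A} \leq q^{|T|}$ for every $T \subseteq X$.  Given a
family $\cH$ of subsets of $X$ and a set $W \subseteq X$, a
\emph{fragment of $A$} is a subset of $A$ of the form $H \setminus W$
with $H \in \cH$.  Our second tool is the minimum fragment argument of
Park and Pham \cite{PP}, which refines \cite{ALWZ, FKNP}.

\begin{lemma}\label{lem:fragment}
  Let $\cH$ be a family of subsets of $X$, each of size at most an
  integer $\ell$.  Let $A$ be $q$-spread, and let $W \sim X_r$ be
  independent of $A$, where $0<r<1$.  For every $m \geq 0$, the
  probability that $A$ contains a member of $\cH$ but has no fragment
  of size at most $m$ is at most
  \[
    \sum_{t>m} \binom{\ell}{t} \bfrac{q}{r}^t .
  \]
\end{lemma}

It will be applied to two standard examples (see, e.g., \cite{BFM}).

\begin{lemma}\label{lem:spread}
  A uniformly random Hamilton cycle of $K_n$ is a
  $\frac{11}{n}$-spread subset of $E(K_n)$.  If its edges are colored
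  by a uniformly random bijection to $[n]$, the result is a
  $\frac{30}{n^2}$-spread subset of $E(K_n) \times [n]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th1}(a)]
Let $X = E(K_n) \times [n]$, and let $\cH$ be the family of rainbow
Hamilton cycles, viewed as $n$-element subsets of $X$.  A uniformly
random $A \in \cH$ is $q$-spread with $q = 30/n^2$.  Let $k$ be the
least integer with $\lfloor n/2^k \rfloor \leq \sqrt{\log n}$, so that
$k \leq \log_2 n$.  Put $\ell_i = \lfloor n/2^i \rfloor$ for
$0 \leq i \leq k$, and $\ell_{k+1} = 0$.  Independently of each other
and of $A$, sample $W_1,\ldots,W_k \sim X_{16q}$ and
$W_{k+1} \sim X_{q\log n}$.  Define
\[
  U_i = W_1 \cup \cdots \cup W_i, \qquad
  \cH_i = \{ H \setminus U_i : H \in \cH,\ |H \setminus U_i| \leq \ell_i \},
\]
and let $\cE_i$ be the event that $A$ contains a member of $\cH_i$.
The event $\cE_0$ always holds.

Condition on $W_1,\ldots,W_{i-1}$, and apply Lemma \ref{lem:fragment}
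to $\cH_{i-1}$ and $W_i$.  A fragment of size at most $\ell_i$ is a
member of $\cH_i$ contained in $A$.  Hence
\begin{align*}
  \pr{\cE_{i-1} \setminus \cE_i}
  &\leq 2^{\ell_{i-1}} \cdot 16^{-\ell_{i-1}/2} = 2^{-\ell_{i-1}}
  \qquad (1 \leq i \leq k), \\
  \pr{\cE_k \setminus \cE_{k+1}}
  &\leq \sum_{t \geq 1} \bfrac{\ell_k}{\log n}^t = o(1).
\end{align*}
Since $\ell_0,\ldots,\ell_{k-1}$ are distinct integers greater than
$\sqrt{\log n}$, these bounds sum to $o(1)$.  So $\cE_{k+1}$ holds
\whp, and then $U_{k+1}$ contains a member of $\cH$.

The lists $L'(e) = \{c : (e,c) \in U_{k+1}\}$ are independent, and
$L'(e)$ meets a given set $S$ with probability at most
\[
  |S| \, (16k + \log n) \, q \leq |S| \, \frac{750 \log n}{n^2}
  \leq \frac{p|S|}{n}.
\]
We have shown that \whp\ some Hamilton cycle is $L'$-rainbow.  By Lemma
\ref{lem:compare}, the same holds for $L = G_{n,p,n}$.
\end{proof}

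\section{Proof of Theorem \ref{th1}(b): the three steps}
\label{sec:overview}

Let $\delta = 10/\sqrt[3]{\log n}$.  Then
$p \geq \frac{(1+\delta)\log n}{n}$ and $\kappa \geq (1+\delta)n$, and
$\delta \leq \frac12$ because $n$ is large.  Set
\[
  p_0 = \Big(1+\frac{\delta}{3}\Big)\frac{\log n}{n}, \qquad
  p_1 = \Big(1+\frac{2\delta}{3}\Big)\frac{\log n}{n}, \qquad
  r = \frac{\delta^2 \log n}{6n}, \qquad
  h = \frac{\delta n}{4}.
\]
We use three independent random graphs: the uncolored graphs
$G_0 \sim G_{n,p_0}$ and $R \sim G_{n,r}$, and the colored graph
$G_1 \sim G_{n,p_1,\kappa}$.

The edges of $R$ will be \emph{wildcards}, which may take any color.
That is, let $L_1$ be the random list system in which the edges of $R$
have list $[\kappa]$ and all other edges have their lists from $G_1$.
The first step trades a little of the density of $\Gnpk$ for these
wildcards.

\begin{lemma}\label{lem:step1}
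  The probability that $\Gnpk$ contains a rainbow Hamilton cycle is at
  least the probability that some Hamilton cycle is $L_1$-rainbow.
\end{lemma}

Call a Hamilton cycle $H$ of $K_n$ \emph{cheap} if
$|H \setminus R| \leq h$.  A cheap cycle has so few edges outside $R$
that their colors are hardly a constraint.  The second step uses this
to remove the colors altogether.

\begin{lemma}\label{lem:step2}
  The probability that some Hamilton cycle is $L_1$-rainbow is at least
  the probability that $G_0 \cup R$ contains a cheap Hamilton cycle.
\end{lemma}

The last step reroutes a Hamilton cycle of $G_0$ through $R$, by a
single application of Lemma \ref{lem:fragment}.

\begin{lemma}\label{lem:step3}
  The graph $G_0 \cup R$ contains a cheap Hamilton cycle \whp.
\end{lemma}

Together, these three lemmas prove Theorem \ref{th1}(b).

\section{Proofs of the lemmas}
\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:compare}}

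Pass from $L'$ to $L$ by changing the distribution of one list at a
time.  It suffices to show that changing the list of a single edge $e$
does not decrease the probability that some member of $\cF$ is rainbow.
Condition on all the other lists.  If some member avoiding $e$ is
rainbow, then the list of $e$ is irrelevant.

Otherwise, let $S$ be the set of colors $c$ such that some member
becomes rainbow when $e$ is given the list $\{c\}$.  Then some member
is rainbow if and only if the list of $e$ meets $S$.  If $S$ is empty,
there is nothing to prove.  If not, take a member $F \ni e$ and a
coloring that witness this.  The other edges of $F$ use at most $h-1$
colors, and every color they do not use belongs to $S$.  Thus
$|S| > \kappa - h$, and the hypothesis gives the required inequality.
\qed

\subsection{Proof of Lemma \ref{lem:fragment}}

Say that $T$ is \emph{essential} in a set $Z \subseteq X$ if $Z$
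contains a member of $\cH$, and $T$ is a subset of every member of
$\cH$ contained in $Z$.  All essential sets of $Z$ lie inside any one
such member, so at most $\binom{\ell}{t}$ of them have size $t$.

Suppose that the event in the lemma occurs.  Since $A$ contains a
member of $\cH$, it has a fragment.  Let $T = H \setminus W$ be a
smallest one, so that $|T| > m$, and put $Z = W \cup T$.  Then
$H \subseteq Z$.  If $H' \in \cH$ is contained in $Z$, then
$H' \setminus W \subseteq T$ is also a fragment of $A$, so it equals
$T$ by minimality.  Hence $T$ is essential in $Z$.  Moreover,
$T \subseteq A$ and $W = Z \setminus T$.

For fixed sets $T \subseteq Z$ with $|T| = t$, independence gives
\[
  \pr{T \subseteq A,\ W = Z \setminus T}
  \leq q^t \bfrac{1-r}{r}^t \pr{W = Z}
  \leq \bfrac{q}{r}^t \pr{W = Z}.
\]
Sum this over the essential sets $T$ of $Z$ with $|T|>m$, and then over
$Z$.  The lemma follows because $\sum_Z \pr{W=Z} = 1$.
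\qed

\subsection{Proof of Lemma \ref{lem:spread}}

Let $T$ be a set of $t$ edges, where we may assume $1 \leq t \leq n$.
Generate the random cycle by choosing one of the $(n-1)!$ directed
Hamilton cycles and forgetting its direction.  Each of the $2^t$
orientations of $T$ lies in at most $(n-t-1)!$ directed Hamilton cycles
if $t<n$, as one sees by contracting its arcs, and in at most one if
$t=n$.  In both cases the number is at most $2^t (n-t)!/n$, since
$\frac{n}{n-t} \leq t+1 \leq 2^t$ for $t<n$, and $n \leq 2^n$.  As
$n!/(n-t)! \geq (n!)^{t/n} \geq (n/e)^t$, the cycle contains $T$ with
probability at most
\[
  4^t \, \frac{(n-t)!}{n!} \leq \bfrac{4e}{n}^t .
\]
Given the cycle, $t$ of its edges receive prescribed colors with
probability at most $(n-t)!/n! \leq (e/n)^t$.  Finally, $4e < 11$ and
$4e^2 < 30$.
\qed

\subsection{Proof of Lemma \ref{lem:step1}}

Let $S \subseteq [\kappa]$ have $|S| > \kappa - n$, and put
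$\sigma = |S|/\kappa$.  Then
$\sigma > \frac{\delta}{1+\delta} \geq \frac{\delta}{2}$, so
$r \leq \frac{\delta \log n}{3n} \cdot \sigma \leq (p-p_1)\sigma$.
Therefore, for every edge $e$,
\[
  \pr{L_1(e) \cap S \neq \emptyset} \leq p_1 \sigma + r \leq p\sigma .
\]
Apply Lemma \ref{lem:compare} to the family of Hamilton cycles, which
have $n$ edges each, with $L = \Gnpk$ and $L' = L_1$.
\qed

\subsection{Proof of Lemma \ref{lem:step2}}

Condition on $R$, and let $\cF = \{H \setminus R : H \text{ is cheap}\}$.
Each member of $\cF$ has at most $h$ edges.  Let $L_0$ give the list
$[\kappa]$ to the edges of $G_0$, and the empty list to all other
edges.  If $|S| > \kappa - h$, then a given list of $G_1$ meets $S$
with probability
\[
  \frac{p_1|S|}{\kappa} \geq p_1\Big(1-\frac{\delta}{4}\Big)
  = \Big(1 + \frac{5\delta}{12} - \frac{\delta^2}{6}\Big)\frac{\log n}{n}
  \geq p_0 ,
\]
while a given list of $L_0$ meets $S$ with probability at most $p_0$.
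By Lemma \ref{lem:compare}, $G_1$ is at least as likely to contain a
rainbow member of $\cF$ as $G_0$ is to contain a member of $\cF$.

The latter event says that $G_0 \cup R$ contains a cheap Hamilton
cycle.  In the former event, some $H \setminus R$ is rainbow in $G_1$.
Since $\kappa \geq n$, the wildcards of $H$ can then be given distinct
unused colors, so $H$ is $L_1$-rainbow.  Averaging over $R$ completes
the proof.
\qed

\subsection{Proof of Lemma \ref{lem:step3}}

Choose $A$ uniformly among the Hamilton cycles of $G_0$, or among those
of $K_n$ if $G_0$ has none.  The distribution of $A$ is invariant under
permutations of $[n]$, so $A$ is a uniformly random Hamilton cycle of
$K_n$.  It is therefore $q$-spread with $q = 11/n$, and it is
independent of $R$.  Since $\delta \log n \gg \log\log n$, the
Koml\'os--Szemer\'edi theorem shows that $A \subseteq G_0$ \whp.

Apply Lemma \ref{lem:fragment} to the family of Hamilton cycles, with
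$W = R$ and $m = h$.  We have
\[
  \frac{enq}{hr} = \frac{264e}{\delta^3 \log n} = 0.264e < \frac34 ,
\]
so the probability that $A$ has no fragment of size at most $h$ is at
most
\[
  \sum_{t>h} \binom{n}{t}\bfrac{q}{r}^t
  \leq \sum_{t>h} \bfrac{enq}{hr}^t
  \leq 4 \bfrac{3}{4}^h = o(1).
\]
Thus \whp\ there is a Hamilton cycle $H$ with $|H \setminus R| \leq h$
and $H \setminus R \subseteq A \subseteq G_0$.  This is a cheap
Hamilton cycle in $G_0 \cup R$.
\qed

\section{Concluding remarks}
\label{sec:conclusion}

The proof of part (b) uses very little about cycles.  Let $F$ be a
graph on $[n]$ with $\ell$ edges, whose uniformly random copy in $K_n$
is $q$-spread, and suppose that $G_{n,p_0}$ contains a copy of $F$
\whp.  Suppose also that $0 < \delta \leq \frac12$,
$\delta\ell \to \infty$ and $\delta^3 p_0 \geq 100q$.  Then $\Gnpk$
contains a rainbow copy of $F$ \whp\ whenever $p \geq (1+\delta)p_0$
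and $\kappa \geq (1+\delta)\ell$.  Indeed, take
$p_1 = (1+\delta/2)p_0$, $r = \delta^2p_0/4$ and $h = \delta\ell/4$.
The three steps need only the inequalities
\[
  r \leq (p-p_1)\frac{\delta}{2}, \qquad
  p_1\Big(1-\frac{\delta}{4}\Big) \geq p_0, \qquad
  \frac{e\ell q}{hr} < \frac34,
\]
and all three hold.

For Hamilton cycles, our argument does not reach the density of Ferber
and Krivelevich \cite{FK}, nor does it settle the hitting time question
posed in \cite{FL}.  Each use of Lemma \ref{lem:compare} gives up some
density, and it would be interesting to know how much of this loss can
be avoided.

\begin{question}
  For fixed $\theta>0$ and $\kappa = (1+\theta)n$, can a comparison
  with the uncolored model produce a rainbow Hamilton cycle \whp\
  whenever $np - \log n - \log\log n \to \infty$?
\end{question}

\end{document}
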